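# How Much Noise Does It Take to Create a Strange Nonchaotic Attractor?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random forcing can make the Lyapunov exponent of a chaotic map negative. We locate this transition for the exponential logistic map $x\mapsto xe^{\alpha(1-x)}+\sigma\xi$ at large $\alpha$, and derive a scaling law for the exponent across it. The critical amplitude is doubly exponentially small in $\alpha$, and the law does not depend on the shape of the noise density. Beyond the transition, orbits converge to a single invariant graph over the space of noise sequences. This graph is a strange nonchaotic attractor in the sense used for skew products, and at weak noise it is discontinuous everywhere. The geometric statement follows from a classification that covers both additive and parametric driving of interval maps.

## I. Introduction

Noise can make a chaotic system more predictable. Matsumoto and Tsuda [1] found that it can reverse the sign of the Lyapunov exponent, and a small constant input has a similar effect in population models [2].

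Proofs of such noise-induced order are of two kinds. Computer-assisted proofs treat particular maps and parameter values [3,4]. Analytic proofs obtain a negative exponent by taking the noise sufficiently strong [5,6]. For weak noise there are also analytic results on *positive* exponents [7–9]. We know of no asymptotic formula for the amplitude at which order sets in.

A separate question is whether the ordered state is a strange nonchaotic attractor (SNA), like those produced by quasiperiodic forcing [10]. Prasad and Ramaswamy [11] studied the exponential logistic map numerically at $\alpha=3$. They attributed the negative exponent to a reweighting of the invariant measure, argued that no SNA is formed, and left parametric driving open. Later numerical work reported strange or nonuniform attractors with negative exponent near periodic windows [12,13]. Attracting graphs over random forcing, including "bony" ones, have been analysed rigorously for monotone maps [14,15]. Such maps have no chaos for the noise to suppress.

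Here we address both questions for the model of Ref. [11]. We prove that for large $\alpha$ the exponent changes sign at

$$\ln\sigma_c=-e^{\alpha-1}+2\alpha-1-\ln\alpha+\Big(\tfrac{9}{128}\,\alpha^4e^{\alpha-1}\Big)^{1/3}\Big[1+O\Big(\frac{\ln\alpha}{\alpha}\Big)\Big],$$

and that every amplitude above this window produces an SNA.

Section II first classifies the attractors of randomly driven interval maps (Theorem 1). It then finds the threshold (Theorem 2) and identifies the attractor beyond it (Theorem 3). Section III summarizes the results and their limits.

## II. Results

Consider the driven map

$$x_{n+1}=f_{\xi_n}(x_n)\tag{1}$$

on a compact interval $X$. The $\xi_n$ are independent and identically distributed, and their support is a closed interval $T$, possibly unbounded. We assume that $f_t(x)$ is continuous in $(t,x)$ and that $f_t'(x)$ is bounded and uniformly continuous.

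Call the system *mixing* if the law of $x_n$ converges in total variation to a law $\pi$, uniformly in $x_0$. The Lyapunov exponent is then

$$\lambda=\int \mathbb E\ln|f_\xi'(x)|\,\pi(dx).\tag{2}$$

We use the following test for mixing. Suppose that the transition density from an open interval $V$ to itself is bounded below, and that every point can be steered into $V$ by some finite noise word. Continuity and compactness give finitely many steering times, which can be equalized by waiting in $V$. Doeblin's condition follows, and with it mixing.

As with quasiperiodic forcing, the attractor belongs to the joint space of drive and response. Let $\Omega=T^{\mathbb Z}$, with the product topology and measure, and let $\theta$ be the shift. An *invariant graph* is a measurable $\varphi:\Omega\to X$ with $f_{\omega_0}(\varphi(\omega))=\varphi(\theta\omega)$ almost surely. Following the usage for skew products [16], we call it an SNA if its exponent is negative and it is not almost everywhere equal to a continuous function.

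Write $F_n=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ and $B_n=f_{\omega_{-1}}\circ\dots\circ f_{\omega_{-n}}$. The support $S$ of $\pi$ satisfies $f_t(S)\subset S$ for all $t\in T$. The sets $B_n(S)$ are therefore nested, and we put

$$\Gamma(\omega)=\bigcap_{n\ge1}B_n(S).$$

**Theorem 1.** *Suppose that (1) is mixing and $\lambda<0$.*

*(a) There is an invariant graph $\varphi$, depending only on past noise, with law $\pi$ and exponent $\lambda$. For every $x$, almost surely $|F_n(x)-\varphi(\theta^n\omega)|\to0$ exponentially.*

*(b) The law of $(\omega,\varphi(\omega))$ has support $\{(\omega,x):x\in\Gamma(\omega)\}$.*

*(c) Exactly one of the following holds.*

- *Continuous case: every $\Gamma(\omega)$ is a point, and $\varphi$ has a continuous version.*
- *Pinched SNA: almost every $\Gamma(\omega)$ is a point, but not every one.*
- *Nowhere continuous SNA: $\inf_\omega\operatorname{diam}\Gamma(\omega)>0$, and every version of $\varphi$ is discontinuous at every $\omega$.*

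The known criterion for synchronization [17] requires that pairs of orbits can be brought together. The point of (a) is that this is automatic on an interval when the noise has connected support. We borrow the truncated distance from Ref. [18] and backward iteration from Ref. [19].

*Proof.* Choose $\epsilon>0$ so that $\ln(|f_\xi'|+\epsilon)$ has negative stationary mean. By mixing, there is an $N$ for which

$$\Sigma=\sum_{k<N}\ln\big(|f_{\omega_k}'(F_kx)|+\epsilon\big)$$

has mean at most $-1$ for every $x$. Since $\Sigma$ is bounded, there are $\beta,\gamma\in(0,1)$ with $\mathbb Ee^{\beta\Sigma}\le\gamma$ for every $x$.

By uniform continuity, there is a $\delta>0$ such that $\operatorname{diam}F_N(Y)\le e^\Sigma\operatorname{diam}Y$ whenever $x\in Y$ and $\operatorname{diam}Y\le\delta$. Put $d(Y)=\min\{1,(\operatorname{diam}Y/\delta)^\beta\}$. Then

$$\mathbb E\,d(F_NY)\le\gamma\,d(Y)\quad\text{if }d(Y)<1.\tag{3}$$

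In particular, $\mathbb E\,d(F_{jN}Y)$ is nonincreasing in $j$ for every $Y$.

Fix $x,y$, and consider words whose lengths are multiples of $N$. By mixing, some word takes both points into $S$, where they remain. Again by mixing, there are two continuations of equal length that bring the first orbit within $\delta/2$ of $\max S$ and of $\min S$, respectively.

The difference $F_nx-F_ny$ is at least $-\delta/2$ for the first continuation and at most $\delta/2$ for the second. The continuations of a given length form a connected set, so one of them gives $|F_nx-F_ny|\le\delta/2$. Hence $\mathbb E\,d(F_n\{x,y\})<1$.

Continuity, compactness and monotonicity make this bound uniform over pairs. Combined with (3), it gives $N'$ and $\gamma'<1$ such that $\mathbb E\,d(F_{N'}\{x,y\})\le\gamma'd(\{x,y\})$ for all $x,y$. Therefore

$$\sup_{x,y}\mathbb E|F_nx-F_ny|\le Ce^{-cn}.$$

It follows that $\mathbb E|B_{n+1}x-B_nx|\le Ce^{-cn}$. Thus $B_nx$ converges almost surely to a limit $\varphi(\omega)$ that does not depend on $x$. The limit is invariant, has law $\pi$, and is independent of $(\omega_k)_{k\ge0}$. Taking $y=\varphi(\omega)$ and applying the Borel–Cantelli lemma proves (a).

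For (b), write $\varphi(\omega)=B_n(\varphi(\theta^{-n}\omega))$. The argument of $B_n$ has law $\pi$ and is independent of $w=(\omega_k)_{|k|\le n}$. So the joint law of $w$ and $\varphi(\omega)$ has support $\{(w,x):x\in B_n(S)\}$. Cylinders form a basis of the topology, and (b) follows.

If a version of $\varphi$ is continuous at $\omega$, then (b) forces $\Gamma(\omega)$ to be a point. If every $\Gamma(\omega)$ is a point, the support is a closed graph with values in a compact space, hence a continuous graph.

Finally, suppose $\inf\operatorname{diam}\Gamma=0$. Then $\mathbb E\,d(F_nS)<1$ for some multiple $n$ of $N$. With (3), this gives $\mathbb E\,d(F_nY)\le\gamma''d(Y)$ for all $Y\subset S$, where $\gamma''<1$. Hence $\mathbb E\,d(B_{jn}S)\to0$, and $\Gamma(\omega)$ is almost surely a point. ∎

Part (a) also answers a question of Doukhan and Truquet [20] for their smooth autoregressions $X_{n+1}=\Phi(X_n)+\xi_n$. There $\Phi$ is bounded, $\Phi'$ is bounded and uniformly continuous, and the noise density is locally bounded below. Taking $f_t(y)=\Phi(y+t)$ shows that a negative exponent makes the stationary process a function of its own past innovations.

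Theorem 1 gives a *covering test* for strangeness. Let $J\subset S$ contain more than one point. If $f_t(J)\supset J$ for one $t$, then $\Gamma(\dots,t,t,\dots)\supset J$, and the graph is an SNA. If this holds for every $t$, the SNA is nowhere continuous and its closure contains $\Omega\times J$.

Parametric driving can pass this test. Take $f_t(x)=tx(1-x)$ on $X=[0.04,0.975]$, with a noise density bounded below on $T=[2,3.9]$. The constant word $t=2.5$ steers every point towards $0.6$, so the system is mixing. The constant word $t=2$ steers every point towards the critical point $1/2$. Hence there is an $N$ with $|F_N'|\le1/2$ on $X$ for all words close to $(2,\dots,2)$. Since always $|F_N'|\le4^N$, we get $\lambda<0$ if the noise has enough weight near $2$. Also $1/2\in S$, so $S\supset J=[1/2,0.975]$, and $f_{3.9}(J)\supset J$.

We now turn to the exponential logistic map with additive noise,

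$$x_{n+1}=x_ne^{\alpha(1-x_n)}+\sigma\xi_n.\tag{4}$$

We take $\xi_n\in[0,1]$, which keeps the orbit nonnegative. The density $\rho$ of $\xi_n$ has bounded variation and a positive lower bound on $[0,1]$. Define

$$M=e^{\alpha-1},\qquad \sigma_0=\frac{e^{2\alpha-1-M}}{\alpha},\qquad D=\ln\frac{\sigma}{\sigma_0},\qquad D_c=\Big(\frac{9\alpha^4M}{128}\Big)^{1/3}.$$

Here $\sigma_0$ is the second iterate of the critical point in the absence of noise.

**Theorem 2.** *There is an $\alpha_0$ such that (4) is mixing for all $\alpha\ge\alpha_0$ and $D\ge1$, and the following hold.*

*(a) If $1\le D\le M/\alpha^2$ and $\Delta=(D/D_c)^{3/2}$, then*

$$\lambda=\tfrac12\alpha^3e^{-\alpha}\Big[1-\Delta+O\Big((1+\Delta)\frac{\ln\alpha}{\alpha}\Big)\Big].\tag{5}$$

*(b) If $D\ge M/\alpha^2$, then $\lambda<0$.*

*Consequently $\lambda>0$ for $1\le D\le(1-C\alpha^{-1}\ln\alpha)D_c$, and $\lambda<0$ for every $D\ge(1+C\alpha^{-1}\ln\alpha)D_c$. All constants depend only on $\rho$.*

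No large value of $\alpha$ is excluded, whether the undriven map is chaotic or lies in a periodic window.

**Theorem 3.** *Suppose that $\alpha\ge\alpha_0$ and $D\ge1$, or that $\alpha=3$ and $\sigma\ge0.06$. Then (4) is mixing, and whenever $\lambda<0$ its attracting graph is an SNA.*

*For $\alpha\ge\alpha_0$, this SNA is nowhere continuous if $\sigma\le1-2/\alpha$, and pinched if $\sigma\ge1+2\alpha^{-1}\ln\alpha$. If $\sigma_0+\sigma\le1/\alpha$, its closure contains $\Omega\times[\sigma_0+\sigma,M/\alpha]$. For $\alpha=3$, it is nowhere continuous if $\sigma\le1/2$.*

*Notation.* Put $z=\alpha x$, $s=\alpha\sigma$ and $A=e^\alpha$. Then (4) becomes

$$Z_{n+1}=g(Z_n)+s\xi_n,\qquad g(z)=Aze^{-z},$$

on $X=[0,M+s]$. The map $g$ fixes $\alpha$ and has maximum $g(1)=M$. With $m=g(M)$, we have $s=me^D$. Let $\psi_-\le1\le\psi_+$ be the inverse branches of $g$.

Unless stated otherwise, $\alpha$ is large, and $c,C$ are positive constants depending only on $\rho$. For an interval $U$, let $|U|=\int_Udz/z$ be its *logarithmic* length. In the coordinate $\ln z$, the slope of $g$ is $1-z$. Removing from $U$ the points with $|\ln z|<|U|/4$ leaves a piece of length at least $|U|/4$, so

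$$|g(U)|\ge c|U|\min(1,|U|).\tag{6}$$

Taylor's formula gives $M-g(z)\le CM(1-z)^2$. The function $y(u)=M-g(e^u)$ satisfies

$$y(u)\ge cM\min(1,u^2),\qquad y(u)=\tfrac12Mu^2(1+O(u))\quad(|u|\le1).\tag{7}$$

**Lemma 1.** *In both parameter ranges of Theorem 3, every point can be steered to $\alpha$, and the system is mixing.*

*Proof.* We may start from a positive point. The set $R_n$ reachable in $n\ge1$ steps is an interval, and $R_{n+1}=g(R_n)+[0,s]$.

Suppose that no $R_n$ contains $\alpha$. Then none contains $a_0=\psi_-(\alpha)$, so each lies in $U_-=(0,a_0)$, $U_0=(a_0,\alpha)$ or $U_+=(\alpha,\infty)$. A visit to $U_0$ is followed by one to $U_+$, and then by one to $U_-$ or $U_0$.

Let $\alpha$ be large. In $U_-$, the value $\max R_n$ at least doubles at each step. Each stay there is thus finite, and it multiplies logarithmic length by at least $\prod(1-\max R_n)\ge1-2a_0\ge1/2$. So there are infinitely many visits $n_i$ to $U_0$. Their lengths $l_i=|R_{n_i}|$ satisfy

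$$0<l_i\le|U_0|\le\alpha,\qquad l_{i+1}\ge\tfrac12|R_{n_i+2}|.$$

On $U_+$ the logarithmic slope has modulus at least $\alpha-1$. By (6), $l_i\ge1/4$ would then imply $l_{i+1}\ge2l_i$, and so on indefinitely. Hence every $l_i<1/4$.

The lengths would also double indefinitely if $|1-z|(g(z)-1)\ge4$ on every $R_{n_i}$. So some $z\in R_{n_i}$ violates this inequality. Since $g(z)>\alpha$, we get successively

$$|1-z|\le C/\alpha,\qquad g(z)\ge M/2,\qquad |1-z|\le C/M,\qquad g^2(z)\le2m\le s.$$

Then $R_{n_i+2}\supset[g^2(z),g^2(z)+s]$, so $l_{i+1}\ge\frac12\ln2>\frac14$. This is a contradiction.

Now let $\alpha=3$, so that $s\ge0.18>a_0$. No $R_n$ fits in $U_-$, so the intervals alternate between $U_0$ and $U_+$. For $z\in R_n\subset U_0$ we have $g^2(z)>a_0>3/A>g(7)$, and hence $g(z)<7$. Since $g(3/4)$ and $g(5/4)$ exceed $7$, this gives $|1-z|>1/4$.

If $|1-z|\le0.6$, then $g(z)\ge g(0.4)>5.38$. Otherwise we use $g(z)>3$. In both cases $|1-z|(g(z)-1)>1.09$, so the lengths grow without bound. This is again a contradiction.

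From $\alpha$ one can reach the solution $z_*\in(\alpha,\alpha+s/2)$ of $g(z_*)+s/2=z_*$. The transition density is bounded below near $(z_*,z_*)$, so the test for mixing applies. ∎

*Splitting the exponent.* Let $Z$ have law $\pi$. Its density is bounded, so the logarithms below are integrable. We have

$$\ln|g'(z)|=\ln|1-z|+\alpha-z,\qquad \alpha-z=\ln\frac{g(z)}{z}.$$

Stationarity gives $\mathbb E\ln Z=\mathbb E\ln(g(Z)+s\xi)$. Therefore

$$\lambda=G-L,\qquad G=\mathbb E\ln|1-Z|,\qquad L=\mathbb EZ-\alpha=\mathbb E\Lambda(Z),\tag{8}$$

where $\Lambda(z)=\mathbb E\ln(1+s\xi/g(z))\ge0$. Put $\tau(z)=\ln(s/g(z))$. Since $\mathbb E|\ln\xi|<\infty$,

$$\Lambda=\max(\tau,0)+O(\min(1,e^\tau)).\tag{9}$$

To evaluate (8), we need the stationary density $p(z)=s^{-1}\mathbb E\rho((z-g(Z))/s)$, which has bounded variation. We work with $q(z)=zp(z)$, the density with respect to $dz/z$. Write $\|h\|_J=\sup_J|h|+\operatorname{Var}_Jh$. This norm is submultiplicative and does not increase under monotone changes of variable.

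Let $s\le\alpha^2$. Call a step a *reset* if $g(Z)\le2s$, and let $r$ be its stationary probability. Only resets contribute to the density on $(0,2s]$, so

$$p\le Cr/s\ \text{ on }(0,2s],\qquad\|q\|_{(0,2s]}\le Cr.\tag{10}$$

Put $\zeta=\psi_+(2s)$, and note that $\zeta\ge\ln(A/2s)\ge\alpha/2$. Since $\psi_-(2s)\le4s/A$, resets from the left branch have probability at most $Cr/A$. Thus

$$r/2\le\pi([\zeta,\infty))\le r.\tag{11}$$

For $2s<z<M$, the stationary equation reads

$$q(z)=\mathbb E\Big[\frac zv\sum_\pm\frac{q(\psi_\pm(v))}{|1-\psi_\pm(v)|}\Big],\qquad v=z-s\xi.\tag{12}$$

The main step is a variation estimate of the type introduced by Lasota and Yorke [21]. Related estimates for noise-induced chaos appear in Ref. [9]. Put

$$a=\alpha/A,\qquad b=2\alpha,\qquad I=[a,b],\qquad\kappa=\pi(I)/|I|.$$

**Lemma 2.** *If $D\ge1$ and $s\le A^{-2}$, then $\operatorname{Var}_Iq\le C(r+\kappa/\alpha)$.*

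*Proof.* On $(2s,b]$, let $H$ be the $\psi_+$ term of (12). On $(0,2s]$, let $H=q$. We first show that

$$\|H\|_{(0,b]}\le C(r+\|q\|_I/\alpha).\tag{13}$$

For $z\in(2s,b]$, the factor $z/v$ is monotone and lies in $[1,2]$. Also $\psi_+(v)\in[\alpha-1,M-1]$, because $g(\alpha-1)>b$ and $g(M-1)<em\le s$. By (10), it suffices to bound the norm of $q(z)/(z-1)$ on $[\alpha-1,M-1]$ by $C\|q\|_I/\alpha$.

This is immediate on $[\alpha-1,b]$. On $[b,M-1]$, equation (12) gives

$$\frac{q(z)}{z-1}=\frac z{z-1}\,\mathbb E\sum_\pm\frac{q(w_\pm)}{g(w_\pm)|1-w_\pm|},\qquad w_\pm=\psi_\pm(v)\in I.$$

Here $\alpha\le v\le M-1$, so

$$g(w_\pm)|1-w_\pm|\ge cv\sqrt{1-v/M}\ge c\alpha.$$

The function $1/(g(w)|1-w|)$ is log-convex on each side of $1$. Its variation on these ranges is therefore also at most $C/\alpha$. This proves (13).

Next we iterate the $\psi_-$ term of (12). Take independent noise values $\xi_1,\xi_2,\dots$. Starting from $z_0=z\in I$, set $z_k=\psi_-(z_{k-1}-s\xi_k)$ as long as $z_{k-1}>2s$. Each $z_k$ is an increasing function of $z$ on a subinterval $I_k\subset I$. We obtain

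$$q(z)=\mathbb E\sum_{k\ge0}\mathbf 1_{I_k}(z)\,W_k(z)\,H(z_k),\qquad W_k=\prod_{j=1}^k\frac1{(1-s\xi_j/z_{j-1})(1-z_j)}.\tag{14}$$

The recursion can be written

$$z_j=A^{-1}z_{j-1}(1-s\xi_j/z_{j-1})e^{z_j}\le2z_{j-1}/A.$$

On $I_k$, with $k\ge1$, it follows that $\sum_{j=1}^kz_j\le C\alpha/A$ and $\sum_{j=1}^ks/z_{j-1}\le2s/z_{k-1}\le1$. Each term of the second sum is at most $1/2$. Hence

$$cA^{-k}z\le z_k\le CA^{-k}z,\qquad1\le W_k\le C.\tag{15}$$

Put $\epsilon_k=\min(1,sA^k/a)$. The weight $W_k$ is the product of a decreasing function with values in $[1,1+C\epsilon_k]$ and an increasing function with values in $[1,1+C\alpha/A]$. If $I_k\ne I$, some earlier $z_j$ has fallen to $2s$ or below, and (15) gives $\epsilon_k\ge c$.

Including any jump at the end of $I_k$, the $k$th term of (14) thus has variation at most

$$C\operatorname{Var}_{z_k(I_k)}H+C(\epsilon_k+\alpha/A)\sup H.$$

Since $b/a=2A$, the intervals $z_k(I_k)$ have bounded overlap by (15). A nonempty $I_k$ requires $A^{k-1}\le Cb/s$. Over these $k$ we have $\sum\epsilon_k\le C$, and there are at most $CA/\alpha$ of them because $\ln(1/s)\le M$.

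Summing and using (13) gives $\operatorname{Var}_Iq\le C(r+\|q\|_I/\alpha)$. Finally, $\|q\|_I\le\kappa+2\operatorname{Var}_Iq<\infty$, so the variation on the right can be absorbed. ∎

For $s\le A^{-2}$, every state above $b$ has its predecessor in $I$. Thus, for any $\chi\ge0$ that vanishes on $[0,b]$,

$$\mathbb E\chi(Z)=\int_I\mathbb E\chi(g(w)+s\xi)\,q(w)\,\frac{dw}w.\tag{16}$$

We also have $\tau(z)=D-(M-z)+\ln(M/z)$. At $z=g(e^u)+s\xi>b$, this becomes

$$\tau=D-y(u)\,(1+O(\alpha/M))+O(s).\tag{17}$$

Indeed, $\ln(M/z)$ lies between $-s/M$ and $2y/M$ if $y\le M/2$, and between $0$ and $\alpha$ otherwise.

*Proof of Theorem 2(a).* In this range $s\le A^{-2}$. Since $g(M-D-2)\ge e^2s/2>2s$, we have $\zeta\ge M-D-2$. By (7), (11) and (16),

$$r\le C\sqrt{D/M}\,\sup_Iq\le\frac C\alpha\sup_Iq.$$

Lemma 2 now shows that the density is nearly flat:

$$q=\kappa\,(1+O(1/\alpha))\quad\text{on }I.$$

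Apply (16) to $\chi(z)=z\mathbf 1_{z>b}$. States up to $b$ contribute $O(a+\alpha^2\kappa)$ to $\mathbb EZ$, and $\int_Ig(w)\,dw/w=A(e^{-a}-e^{-b})$. Hence

$$\alpha+L=\kappa A\,(1+O(1/\alpha))+O(a).\tag{18}$$

In particular, $a=O(\kappa)$.

Consider $G$. The ranges $Z<a$ and $Z\in I$ contribute $O(a)$ and $O(\kappa\ln^2\alpha)$. For $Z>b$, use (16) with $w=e^u$. When $u\le0$, the integrand is $\alpha+u+O(1)$, on a range $-\alpha+O(\ln\alpha)\le u\le0$. When $0\le u\le\ln b$, it is $O(\alpha)$. Therefore

$$G=\tfrac12\kappa\alpha^2\big(1+O(\alpha^{-1}\ln\alpha)\big).\tag{19}$$

Now consider $L$. On $(2s,b]$ we have $g\ge As$, so $\Lambda\le1/A$. By (10), the range $(0,2s]$ contributes at most

$$\frac Cs\int_0^{2s}\ln\Big(1+\frac{2s}{Az}\Big)dz\le\frac{C\alpha}A.$$

Both contributions are $O(\kappa)$.

For $Z>b$, use (9), (16) and (17). By (7), $\tau\le-M/\alpha^2$ outside a window $|u|\le C/\alpha$. The error term of (9) therefore integrates to $O(1/\alpha)$. Inside the window,

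$$\tau=D-\tfrac12Mu^2(1+O(1/\alpha))+O(s).$$

By the definition of $D_c$,

$$\int\max\big(D-\tfrac12Mu^2,0\big)\,du=\frac{4\sqrt2}3\frac{D^{3/2}}{\sqrt M}=\tfrac12\alpha^2\Delta.$$

It follows that

$$L=\tfrac12\kappa\alpha^2\Delta\,(1+O(1/\alpha))+O(\kappa).\tag{20}$$

Since $\Delta\le CM/\alpha^5$, we have $L\le C\kappa A/\alpha^3$. Then (18) gives $\kappa=\alpha e^{-\alpha}(1+O(1/\alpha))$. Subtracting (20) from (19) proves (5). ∎

This computation identifies the mechanism. To leading order, neither $\kappa$ nor $G$ depends on the noise amplitude. After a visit to the far tail of the map, the noise lifts the orbit away from zero. It thereby shortens the expanding climb that would have repaid the contraction, and $L$ measures the expansion lost.

At stronger noise the density need not be flat, and we use a second criterion.

**Lemma 3.** *Let $D\ge1$ and $s\le\alpha^2$. Suppose that $\pi(U)\le Kr(|U|+|U|^{1/2})$ for all intervals $U\subset[2,2\zeta]$. Then $\lambda<0$ once $\alpha$ is large in terms of $K$ and $\rho$.*

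*Proof.* If $r=0$, then $\pi([2,\infty))=0$, which contradicts $\mathbb EZ\ge\alpha$. So $r>0$.

Choose $\eta=\eta(K)\in(0,1)$ with $\pi([\zeta,(1+\eta)\zeta])\le r/4$. By (11), the range $z>(1+\eta)\zeta$ has mass at least $r/4$. There $\tau(z)\ge(z-\zeta)/2-\ln2$, so $\Lambda(z)\ge\eta z/4-C$. Since $\zeta\ge\alpha/2$ is large,

$$\ln|1-z|-\Lambda(z)\le-\eta\zeta/8$$

on this range. The range $[2,(1+\eta)\zeta]$ contributes at most $CKr\ln^2(2\zeta)$ to (8), and the contribution of $z<2$ is nonpositive. Thus $\lambda\le r[CK\ln^2(2\zeta)-\eta\zeta/32]<0$. ∎

*Proof of Theorem 2(b).* Choose $c_0>0$ so small that, under the hypotheses of Lemma 2, $r\le c_0\kappa$ implies $q\ge\kappa/2$ on $I$. There are four cases.

(i) *$s\le A^{-2}$ and $r\le c_0\kappa$.* By (7) and (17), $\tau\ge M/(2\alpha^2)$ for $|u|\le c/\alpha$. Hence $L\ge c\kappa M/\alpha^3$ by (16). On the other hand,

$$G\le\alpha\,\pi([2,\infty))\le2\alpha\,\pi(I)\le C\alpha^2\kappa.$$

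So $\lambda<0$.

(ii) *$s\le A^{-2}$ and $r>c_0\kappa$.* Lemma 2 gives $\sup_Iq\le Cr$. This is the bound required by Lemma 3 on $[2,b]$. For $U\subset(b,\infty)$ we have $|U-s\xi|\le2|U|$. By (6), the preimage of $U-s\xi$ consists of at most two intervals, each of length at most $C(|U|+|U|^{1/2})$. Equation (16) gives the required bound for $U$, and Lemma 3 applies.

(iii) *$A^{-2}\le s\le\alpha^2$.* Here $\zeta\le4\alpha$. Put $Q(z)=\sup_{(0,z]}q$. For $2s<z\le8\alpha$, the preimages in (12) satisfy $\psi_-(v)\le2z/A$ and $\alpha/2\le\psi_+(v)\le4\alpha$. Together with (10), this gives

$$Q(z)\le Cr+4Q(2z/A)+CQ(8\alpha)/\alpha\qquad(z\le8\alpha).$$

Three iterations take $8\alpha$ below $2s$, where $Q\le Cr$. Thus $Q(8\alpha)\le Cr+CQ(8\alpha)/\alpha$. Hence $Q(8\alpha)\le Cr$, and Lemma 3 applies.

(iv) *$s\ge\alpha^2$.* Now $\mathbb EZ\ge s\,\mathbb E\xi\ge c\alpha^2$. Jensen's inequality in (8) gives $\lambda\le\ln(1+\mathbb EZ)-\mathbb EZ+\alpha<0$. ∎

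*Proof of Theorem 3.* Lemma 1 gives mixing and shows that $\alpha\in S$. Hence $S$ contains the interval

$$U=\bigcup_{n\ge0}g^n([\alpha,\alpha+s]),$$

which satisfies $g(U)\subset U$.

Suppose $1\notin U$, so that $U\subset(1,\infty)$. For large $\alpha$, the inequalities $g(2\alpha)<1$ and $g(\alpha-1)>2\alpha$ force $U\subset(\alpha-1,2\alpha)$. For $\alpha=3$, the inequalities $g(4.6)<1$ and $g(2.2)>4.6$ force $U\subset(2.2,4.6)$. In both cases $|g(U)|\ge1.2|U|$, which is impossible.

Therefore $1\in U$ and $[m,M]\subset S$. Since $g([1,M])=[m,M]$, the covering test with $\xi=0$ shows that the graph is an SNA whenever $\lambda<0$.

Each of the following intervals $J\subset S$ satisfies $g(J)+s\xi\supset J$ for every $\xi\in[0,1]$:

- $J=[m+s,M]$, if $m+s\le1$;
- $J=[\alpha-1,2\alpha]$, if $\alpha$ is large and $s\le\alpha-2$;
- $J=[2,5.4]$, if $\alpha=3$ and $s\le3/2$, because $g(2)>5.4$ and $g(5.4)<1/2$.

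This proves the claims about nowhere continuity and about the closure.

Finally, let $\alpha$ be large and $s\ge\alpha+2\ln\alpha$. The map $g+s$ sends $X$ into $[s,M+s]$, where $|g'|<1/2$. The fibre over the constant sequence $\xi=1$ is then a point. By Theorem 1(c), the SNA is pinched. ∎

## III. Summary

For the exponential logistic map at large $\alpha$, order sets in at a noise amplitude of size $\exp[-(1+o(1))e^{\alpha-1}]$. Across the transition the exponent follows the law $\frac12\alpha^3e^{-\alpha}[1-(D/D_c)^{3/2}]$, and it stays negative at all larger amplitudes. The attractor just beyond the transition is a nowhere continuous graph. It becomes pinched near $\sigma=1$, and it is never continuous. Parametric driving can produce an SNA as well.

Two observations of Ref. [11] remain valid: the noise source is itself unpredictable, and independent realizations do not synchronize. Under a definition that also requires a predictable drive, independent noise is excluded from the outset. Our results concern the response. Different noise realizations select different points of one fixed graph, just as different phases do under quasiperiodic forcing, and that graph is both strange and nonchaotic.

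We have not computed $\alpha_0$, treated $D<1$, or shown that the zero of $\lambda$ is unique within the transition window. At $\alpha=3$, Theorem 3 is conditional on the negative exponent, which Ref. [11] reports numerically.
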